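# Shot-Optimal Generative Adversarial Variational Quantum Kolmogorov–Arnold Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Generative Adversarial Variational Quantum Kolmogorov–Arnold Network (GAVQKAN) forms an image from the output probabilities of a few small circuits. A quantum device must estimate these probabilities from measurement shots. The resulting error falls only polynomially with the number of shots, as it does in existing guarantees for universal quantum generators.

In this work, we give a Coded GAVQKAN and prove that its shot count is optimal. Consider images of $M$ pixels, generated from $K$ patches of $N_q$ measured qubits with Wasserstein error $\varepsilon$, and put $B=M\ln(1/\varepsilon)$. When $KN_q\le M$ and $K4^{N_q}$ exceeds a constant multiple of $B$, the necessary and sufficient number of shots per image is $\Theta\big(B/\ln(1+K2^{N_q}/B)\big)$. At the register size of GAVQKAN this is $\Theta(M\ln^2(1/\varepsilon))$, whereas its histogram readout needs $\Omega(M/\varepsilon)$. The lower bound covers every ansatz, adaptive single-copy measurement and nonlinear decoder. It follows from a bound on the information carried by identical copies of a mixed state, which is tight up to a constant for all dimensions and numbers of copies.

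**Keywords:** Quantum machine learning, Kolmogorov–Arnold Network, Generative adversarial network, Shot complexity

## 1 Introduction

A register of $N_q$ qubits has $d=2^{N_q}$ amplitudes, so a small quantum computer can hold a large image. Variational quantum algorithms try to exploit this with circuits whose angles are trained classically.

Kolmogorov–Arnold Networks (KANs) [1] are built from trainable univariate splines. The Variational Quantum KAN (VQKAN) [2] uses such splines as gate angles. Wakaura [3] made it the generator of an adversarial network, GAVQKAN, in order to produce long outputs from small registers. In simulations, it was more accurate than quantum and classical baselines early in training.

However, a device returns one measurement outcome per run. The accuracy of a generator therefore depends on both its qubits and its shots, and [3] gives no guarantee in terms of either.

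In this work, we determine this dependence. Suppose that $T=Kt$ shots are spent on $K$ patches, and define

$$
\mathcal C=\mathcal C(t,d)=\begin{cases} t\ln(1+d/t), & 1\le t\le d,\\ \sqrt{td}, & d<t\le d^3,\\ d^2\ln(1+t/d^3), & t>d^3.\end{cases}\tag{1}
$$

For $N_q\le M$, we prove that the smallest worst-case error $\varepsilon^*$ satisfies

$$
e^{-1}\exp(-7K\mathcal C/M)\ \le\ \varepsilon^*\ \le\ 7\exp(-cK\mathcal C/M),\tag{2}
$$

where $c>0$ is universal. A VQKAN with $R_y$ and CZ gates attains the upper bound. All results are analytical.

Section 2 reviews earlier work, and Section 3 defines the model and the generator. Section 4 proves (2) and its consequences. Section 5 compares the result with existing generators, and Section 6 concludes.

## 2 Related Works

**Quantum image generators:** GAVQKAN inherits its patches and probability readout from Huang et al. [4]. Jäger et al. [5] recently trained a single circuit on full-resolution images, which are also decoded from estimated probabilities.

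**Universal quantum generators:** Barthe et al. [6] proved that expectation value samplers on $\Theta(\log M)$ qubits are universal, and left open the optimal trade-off between qubits and measurements. Shen et al. [7] reduced the measurement cost using classical shadows. Both shot bounds scale as $\varepsilon^{-2}$.

**Encodings and codes:** Encoder I below is the QCrank extension [8] of the flexible representation of quantum images [9]. Protecting randomly sampled, addressed symbols with an outer code is standard in DNA storage [10], and a classical channel that encodes messages in sampling frequencies is studied in [11]. Our construction for $t\le d$ combines these ideas. For $t\gg d$, a known dimension count (see [12]) limits classical or pure states to $O(d\ln(t/d))$ nats. Our Encoder II exceeds that limit.

**Information in identical copies:** Lower bounds for adaptive tomography [13–15] use particular hard families of states. A generator chooses its own family, so we need a bound for every ensemble. Regret bounds for online state learning with logarithmic loss imply such bounds, namely $O(\sqrt{td\ln d})$ [16] and $O(d^2\ln t)$ [17]. Recent regret lower bounds appear in [18, 19]. For mutual information, Theorem 1 removes the factor $\sqrt{\ln d}$ from the first bound, replaces $\ln t$ by $\ln(1+t/d^3)$ in the second, and gives the sharp order for $t<d$. Its proof follows a concave potential along a posterior martingale, an idea of Lattimore and Szepesvári [20]. The matrix potential $\operatorname{tr}\sqrt\rho$ was used in [21].

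## 3 Method

In this section, we define the class of models and then construct the Coded GAVQKAN. Constants in $O,\Omega,\Theta$ are universal unless stated otherwise.

Images lie in $[-1,1]^M$. The distance between two images is the mean pixel error $M^{-1}\sum_i|x_i-y_i|$, and $W_1$ is the associated Wasserstein distance.

A *generator* maps a random latent variable $z$ to density matrices $\sigma=(\sigma_1,\dots,\sigma_K)$ on $\mathbb C^d$. It may use any circuit and any number of discarded ancillas.

A *readout* takes at most $T=Kt$ shots, where $t\ge1$. For each shot it selects a patch $k$ and a finite-outcome measurement (POVM), and measures a fresh copy of $\sigma_k$. Its choices may depend on earlier outcomes and on its own random seed. It outputs an arbitrary function $\hat y\in\mathbb R^M$ of the record $\mathcal R$ of seed and outcomes.

As in [3–6], the readout does not see $z$ and is fixed independently of the target distribution. Its *error* is

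$$
\sup_\mu\ \inf_{\text{generators}}\ W_1(\operatorname{law}\hat y,\mu),\tag{3}
$$

where $\mu$ ranges over distributions on $[-1,1]^M$. We write $\varepsilon^*$ for the infimum of (3) over readouts.

Our generator takes $z$ uniform on $[0,1]$ and applies a fixed sequence of CZ gates and rotations $R_y(\phi_g(z))$. Each $\phi_g$ is a trainable spline of degree one. The gates are of the same types as in [3], but their layout differs and the splines give the angles directly.

We use the decomposition of [22]. A uniformly controlled $R_y$ rotation with $k$ controls needs $2^k$ rotations and at most $2^k$ CNOTs. CZ gates can replace the CNOTs, since $ZR_y(\theta)Z=R_y(-\theta)$. A cascade of these prepares any real unit vector in $\mathbb R^{2^k}$ with $O(2^k)$ gates in a fixed layout.

**Lemma 1 (two encoders).** *Let $h$ and $R$ be powers of two and $s$ a positive integer. Each row below describes a circuit layout with $O(m)$ gates and a fixed measurement with outcome $w\in\mathbb R^m$. For every $y\in[-1,1]^m$, some choice of angles gives*

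$$
\mathbb E\,w=y,\qquad |w|^2=mV.\tag{4}
$$

*The coordinates are partitioned into equal blocks, and $w$ is always supported on one block.*

| Encoder | Condition | $m$ | $V$ | Block size |
|---|---|---|---|---|
| I | $h2^s\le d$ | $hs$ | $h$ | $s$ |
| II | $R\le h=d/2$ | $hR$ | $hR^2$ | $1$ |

*Proof.* For Encoder I, prepare

$$
h^{-1/2}\sum_{x=0}^{h-1}|x\rangle\otimes\bigotimes_{j=1}^sR_y(\arccos y_{x,j})|0\rangle
$$

with $s$ uniformly controlled rotations. A computational-basis measurement gives a uniform address $x$ and signs $\xi_j$ with conditional means $y_{x,j}$. Then $w=h\sum_j\xi_je_{x,j}$ satisfies (4), where the $e_{x,j}$ are coordinate vectors.

For Encoder II, index the coordinates by $0\le a<R$ and $0\le x<h$. Define an $h\times h$ matrix by

$$
\Gamma_{x\oplus a,\,x}=\frac{y_{a,x}}{h\sqrt R},
$$

with all other entries zero. Here $\oplus$ is bitwise addition, so $\Gamma$ is block diagonal with blocks of size $R$. Its Frobenius norm is at most $h^{-1/2}$, and hence its trace norm satisfies $\|\Gamma\|_1\le1$.

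The real singular value decompositions of the blocks give vectors $u_x,v_x\in\mathbb R^R$ with

$$
\langle u_{x\oplus a},v_x\rangle=\Gamma_{x\oplus a,x},\qquad \sum_x|u_x|^2=\sum_x|v_x|^2=\|\Gamma\|_1 .
$$

Replace $(u,v)$ by $(\alpha u,v/\alpha)$, choosing $\alpha$ so that $\sum_x(|u_x|^2+|v_x|^2)=2$. If $\Gamma=0$, take $v=0$ and any $u$ with this normalization. Prepare the real unit vector

$$
\frac1{\sqrt2}\sum_x\big(|0\rangle|x\rangle|u_x\rangle+|1\rangle|x\rangle|v_x\rangle\big),\tag{5}
$$

which has dimension $2m$, and discard the last register.

The measurement is a matching measurement, as in [23]. Draw $a$ uniformly and apply $x\mapsto x\oplus a$ when the first qubit is $0$. Measure that qubit in the $X$ basis, with result $\xi=\pm1$, and measure the address $x$. Then

$$
\Pr(\xi,x\mid a)=\tfrac14|u_{x\oplus a}+\xi v_x|^2,\qquad \sum_\xi\xi\Pr(\xi,x\mid a)=\frac{y_{a,x}}{h\sqrt R}.
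$$

Thus $w=hR^{3/2}\xi\,e_{a,x}$ satisfies (4). ∎

The $\log_2R$ ancillas in (5) need not be physical. The reduced state is a mixture of $R$ real states, so one of them can be drawn classically at each shot and prepared on $N_q$ qubits.

The *coded readout* uses one encoder and an alphabet size $Q=2^r\ge2$. Fix a binary code of length $n=Kmr$, minimum distance greater than $n/4$, and size at least $2^{n/6}=Q^{Km/6}$. Greedy selection gives such a code, because a Hamming ball of radius $n/4$ has at most $2^{0.82n}$ points.

1. Split a codeword into $Km$ symbols of $r$ bits. Represent each symbol by one of $Q$ equally spaced levels from $-1$ to $1$, and load $m$ levels into each patch.
2. Draw an independent Poisson number of shots with mean $t/4$ for each patch. If the total exceeds $T$, output the zero image and stop.
3. For each patch, sum the outcomes $w$, divide by $t/4$, and round each coordinate to the nearest level.
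4. Find the nearest codeword and output the image assigned to it.

Given training images with empirical distribution $\mu_N$, we use the Wasserstein adversarial objective [24]

$$
\min_\phi\ \max_{D\ \text{1-Lipschitz}}\ \big[\mathbb E_{\mu_N}D(x)-\mathbb E\,D(\hat y)\big]=\min_\phi W_1(\mu_N,\operatorname{law}\hat y).\tag{6}
$$

## 4 Result of theoretical analysis

In this section, we first bound the information available to any readout. We then show that the coded readout attains this bound, and convert both statements into generation errors.

**Theorem 1 (information in $T$ shots).** *For every random $\sigma$ and every readout, the mutual information $I=I(\sigma;\mathcal R)$ satisfies*

$$
\begin{aligned}
I&\le K\big[t\ln(1+d/t)+\sqrt2\,t\big], &&\text{(a)}\\
I&\le K\sqrt{8td}, &&\text{(b)}\\
I&\le Kd^2\ln(51t/d^3)\quad\text{if }t\ge d^3. &&\text{(c)}
\end{aligned}
$$

*In particular, $I\le7K\mathcal C(t,d)$.*

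*Proof.* Condition on the seed, which is independent of $\sigma$. Pad the readout with trivial measurements so that it takes exactly $T$ shots. Let $\rho_k^{(j)}$ be the conditional mean of $\sigma_k$ given the first $j$ outcomes. For each $k$, this is a martingale in $j$.

Fix the history before shot $j$, and let that shot measure patch $k$ with the POVM $\{E_b\}$. Write $\rho=\rho_k^{(j-1)}$ and $p_b=\operatorname{tr}\rho E_b$. Let $\rho_b$ be the value of $\rho_k^{(j)}$ after outcome $b$, so that $\sum_bp_b\rho_b=\rho$. Outcomes with $p_b=0$ are omitted. By Jensen's inequality conditional on $b$, the information gained in this shot is

$$
\iota_j=\mathbb E\ln\frac{\operatorname{tr}\sigma_kE_b}{p_b}\le\sum_bp_b\ln\frac{\operatorname{tr}\rho_bE_b}{p_b}.\tag{7}
$$

The chain rule gives $I=\sum_j\mathbb E\,\iota_j$.

For a concave function $\Phi$ on states, let $\Delta_j$ be the conditional expected decrease of $\sum_l\Phi(\rho_l)$ in shot $j$. Every patch contributes a nonnegative amount, so

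$$
\Delta_j\ge\Phi(\rho)-\sum_bp_b\Phi(\rho_b).
$$

Telescoping and one more use of concavity give

$$
\sum_j\mathbb E\,\Delta_j\le G_\Phi:=\sum_{l=1}^K\big[\Phi(\mathbb E\sigma_l)-\mathbb E\,\Phi(\sigma_l)\big].\tag{8}
$$

*Proof of (a).* Put $\tau=1/t$ and $\Phi(\rho)=\ln\det(1+\rho/\tau)$. Then $0\le\Phi\le t$, so $G_\Phi\le T$. Define

$$
X_b=(\rho+\tau)^{-1/2}(\rho_b+\tau)(\rho+\tau)^{-1/2},\qquad \ell_b=\max\{0,\ln\lambda_{\max}(X_b)\}.
$$

We have $\rho_b\preceq e^{\ell_b}(\rho+\tau)$. Therefore (7) and Jensen's inequality give

$$
\iota_j\le\sum_bp_b\ell_b+\sum_bp_b\ln\frac{\operatorname{tr}[(\rho+\tau)E_b]}{p_b}\le\sum_bp_b\ell_b+\ln(1+\tau d).
$$

The matrices $X_b$ average to the identity, and $x-1-\ln x\ge0$ for $x>0$. Hence

$$
\Delta_j\ge\sum_bp_b\operatorname{tr}(X_b-1-\ln X_b)\ge\sum_bp_b(e^{\ell_b}-1-\ell_b)\ge\tfrac12\Big(\sum_bp_b\ell_b\Big)^2.
$$

Thus $\iota_j\le\ln(1+d/t)+\sqrt{2\Delta_j}$. Summing with (8) and the Cauchy–Schwarz inequality gives $I\le T\ln(1+d/t)+\sqrt{2TG_\Phi}$, which proves (a).

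*Proof of (b).* Take $\Phi(\rho)=\operatorname{tr}\sqrt\rho$, so $0\le\Phi\le\sqrt d$. Each $\rho_b$ is supported within the support of $\rho$, and we take inverses there. Put $A_b=\sqrt{\rho_b}-\sqrt\rho$. Expanding the square gives

$$
\sum_bp_b\|A_b\rho^{-1/4}\|_F^2=\sum_bp_b\big[\operatorname{tr}(\rho^{-1/2}\rho_b)-2\operatorname{tr}\sqrt{\rho_b}+\operatorname{tr}\sqrt\rho\,\big]\le2\Delta_j.\tag{9}
$$

The triangle inequality and submultiplicativity of the Frobenius norm give

$$
\sqrt{\operatorname{tr}\rho_bE_b}-\sqrt{p_b}\le\|A_b\sqrt{E_b}\|_F\le\|A_b\rho^{-1/4}\|_F\sqrt{\operatorname{tr}(\sqrt\rho\,E_b)}.
$$

Apply $\ln x\le2(\sqrt x-1)$ in (7), followed by Cauchy–Schwarz, (9) and $\sum_bE_b\preceq1$:

$$
\iota_j\le2\sum_b\sqrt{p_b}\,\|A_b\rho^{-1/4}\|_F\sqrt{\operatorname{tr}(\sqrt\rho\,E_b)}\le\sqrt{8\Delta_j\operatorname{tr}\sqrt\rho}.
$$

Summing over the shots as before yields

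$$
I\le\big(8T\sqrt d\,G_\Phi\big)^{1/2}.\tag{10}
$$

Since $G_\Phi\le K\sqrt d$, this proves (b).

*Proof of (c).* Put $\eta=d^3/t\le1$. Each $\sqrt{\sigma_k}$ lies on the Frobenius unit sphere of the $d^2$-dimensional real space of Hermitian matrices. This sphere has an $\eta$-net with at most $(3/\eta)^{d^2}$ points. Let $L$ list the nearest net point for each patch. Then

$$
I\le Kd^2\ln(3/\eta)+I(\sigma;\mathcal R\mid L).
$$

Condition on $L$, fix $k$, and write $S=\sqrt{\sigma_k}$. We have $\mathbb E\sigma_k=(\mathbb ES)^2+\Sigma$, where $\Sigma=\mathbb E(S-\mathbb ES)^2\succeq0$. The mean minimizes the mean squared distance, so $\operatorname{tr}\Sigma\le\eta^2$. Rotfel'd's inequality states that $\operatorname{tr}\sqrt{P+P'}\le\operatorname{tr}\sqrt P+\operatorname{tr}\sqrt{P'}$ for $P,P'\succeq0$. It gives

$$
\operatorname{tr}\sqrt{\mathbb E\sigma_k}-\mathbb E\operatorname{tr}\sqrt{\sigma_k}\le\operatorname{tr}\sqrt\Sigma\le\eta\sqrt d.
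$$

Applying (10) to each conditional ensemble gives $I(\sigma;\mathcal R\mid L)\le\sqrt{8TKd\eta}=\sqrt8\,Kd^2$. Since $3e^{\sqrt8}<51$, (c) follows.

For the last claim, use (a), (b) and (c) in the three ranges of (1). Both logarithms in (1) are at least $\ln2$, and $1+\ln51/\ln2<7$. ∎

Next, we show that this much information can be read reliably. We use three elementary properties of (1):

- $\mathcal C\le2tN_q$.
- Changing $t$ by a constant factor changes $\mathcal C$ by at most a constant factor.
- Adjacent expressions in (1) have the same order when $t$ is within a constant factor of their common endpoint.

**Theorem 2 (attainability).** *There is a universal $c>0$ such that, for all $K,N_q,t\ge1$, circuits with $O(K\mathcal C)$ gates in total can encode any one of at least $e^{cK\mathcal C}$ messages. A nonadaptive readout with at most $T$ shots recovers each message with failure probability at most $2e^{-cK\mathcal C/N_q}$.*

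*Proof.* If $t<2^{10}$, then $\mathcal C=\Theta(N_q)$. Store $N_q$ bits in a basis state of each patch and read each patch once.

Otherwise, let $t'$ be the largest power of two not exceeding $2^{-10}t$. Use the coded readout with the first applicable row below.

| Range | Encoder and parameters | Symbols per patch |
|---|---|---|
| $t'\le d/2$ | I, with $h=t'$ and $s=\log_2(d/t')$ | $m=t'\log_2(d/t')$ |
| $d/2<t'<d^3/8$ | II, with $R$ the largest power of two such that $hR^2\le t'$ | $\sqrt{t'd/8}\le m\le\sqrt{t'd/2}$ |
| $t'\ge d^3/8$ | II, with $R=h$ | $m=d^2/4$ |

In each row $V\le t'$. Let $Q$ be the largest power of two with $2^7Q^3V\le t$, so that $Q\ge2$.

In the first two rows, $m=\Theta(\mathcal C)$. In the third, maximality of $Q$ gives $t/d^3<2^7Q^3\le Q^{10}$, and hence $\ln(1+t/d^3)\le11\ln Q$. In all cases,

$$
m=O(\mathcal C),\qquad m\ln Q=\Omega(\mathcal C).\tag{11}
$$

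The code has at least $Q^{Km/6}$ words, so (11) gives the claimed numbers of gates and messages.

The total number of requested shots is Poisson with mean $T/4$. By the Chernoff bound, it exceeds $T$ with probability at most $e^{-T/2}$. We analyze the procedure without this cutoff and add that probability at the end.

Before rounding, coordinate $i$ is a scaled compound Poisson sum. Its mean is the correct level and its variance is $4\mathbb E[w_i^2]/t$. A rounding error requires a deviation of at least $1/Q$. By Chebyshev's inequality and (4), the expected fraction $p$ of wrong symbols satisfies

$$
p\le4Q^2V/t\le1/(32Q).
$$

Each shot affects one block, so Poisson splitting makes the blocks independent. There are $n_b\ge Km/N_q$ blocks in total. The fractions of wrong symbols in them are independent variables in $[0,1]$ with average mean $p$. The Chernoff bound gives

$$
\Pr(\text{at least }1/8\text{ of the symbols are wrong})\le(8ep)^{n_b/8}\le Q^{-Km/(8N_q)}.
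$$

Outside this event, fewer than $1/8$ of the bits are wrong, so the nearest codeword is correct. The failure probability is therefore at most $Q^{-Km/(8N_q)}+e^{-T/2}$. Equation (11) and $T\ge K\mathcal C/(2N_q)$ finish the proof. ∎

The following form of Shannon's rate–distortion bound turns information into error.

**Lemma 2.** *If a readout has $I(\sigma;\hat y)\le J$ for every generator, then its error is at least $\exp(-1-J/M)$.*

*Proof.* Let the error be $\varepsilon$ and fix $\gamma>0$. Choose a finite $\gamma$-net of the cube. For each net point $y$, applying (3) to the point mass at $y$ gives a generator whose output has expected distance at most $\varepsilon+\gamma$ from $y$.

Draw $Y$ uniformly from the cube and run the generator of its nearest net point. Then $Y\to\sigma\to\hat y$ is a Markov chain, and the expected distance between $Y$ and $\hat y$ is at most $\varepsilon+2\gamma$. A real variable with mean absolute value $a$ has differential entropy at most $\ln(2ea)$. Hence

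$$
J\ge I(Y;\hat y)\ge M\ln2-\sum_i\ln\big(2e\,\mathbb E|Y_i-\hat y_i|\big)\ge-M\ln\big(e(\varepsilon+2\gamma)\big).
$$

Let $\gamma\to0$. ∎

**Theorem 3 (optimal generation error).** *The lower bound in (2) holds for all $M,K,N_q,t\ge1$. If $N_q\le M$, the Coded GAVQKAN attains the upper bound with $O(K\mathcal C)$ gates. For a target supported on $N$ images, each spline needs $O(N)$ coefficients.*

*Proof.* The lower bound follows from Theorem 1 and Lemma 2.

For the upper bound, put $\delta=e^{-cK\mathcal C/M}$, with $c$ from Theorem 2. Divide $[-1,1]$ into $\lfloor1/\delta\rfloor$ equal intervals and round each pixel to its midpoint. This changes a pixel by at most $2\delta$. There are at most $e^{cK\mathcal C}$ rounded images, so each can be assigned its own message, independently of $\mu$. Assign the zero image to unused messages. Since $N_q\le M$, decoding fails with probability at most $2\delta$.

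Let the rounded target have atoms $y^{(1)},\dots,y^{(N)}$ with weights $\pi_j$. Divide $[0,1]$ into consecutive intervals of lengths $\pi_j$. On the first fraction $1-\delta/2$ of interval $j$, set all angles to the values that encode $y^{(j)}$. Interpolate linearly on the remainder. Each angle is then a degree-one spline with $O(N)$ knots.

Couple $z$ in interval $j$ to a target image conditioned to round to $y^{(j)}$. The cube has diameter $2$. Rounding, decoding failure and interpolation therefore contribute at most $2\delta$, $4\delta$ and $\delta$ to the expected distance. The total is $7\delta$. ∎

**Corollary 1 (optimal number of shots).** *There is a universal $c_0>0$ with the following property. Let $\varepsilon\le1/10$ and $B=M\ln(1/\varepsilon)$, and suppose that $KN_q\le M$ and $B\le c_0Kd^2$. The least number of shots that gives error at most $\varepsilon$ is*

$$
T^*=\Theta\!\left(\frac{B}{\ln(1+Kd/B)}\right).\tag{12}
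$$

*The Coded GAVQKAN attains this order with $O(B)$ gates.*

*Proof.* By (2), $K\mathcal C\ge B/14$ is necessary and $K\mathcal C\ge2B/c$ is sufficient. Put $\beta=B/K$ and $t_0=\beta/\ln(1+d/\beta)$. Since $\beta\ge2N_q$, we have $t_0\ge1$.

If $x=d/\beta\ge1$, then

$$
t_0\ln(1+d/t_0)=\beta\,\frac{\ln(1+x\ln(1+x))}{\ln(1+x)}=\Theta(\beta).
$$

If $x<1$, then $t_0=\Theta(\beta^2/d)$ and $\sqrt{t_0d}=\Theta(\beta)$. In both cases $\mathcal C(t_0,d)=\Theta(\beta)$.

On $1\le t\le d^3$, the function $\mathcal C$ grows at least as fast as $\sqrt t$ and at most as fast as $t$, up to constants. For small $c_0$, both thresholds are reached in this range, so both are reached at $t=\Theta(t_0)$. ∎

**Corollary 2 (adversarial learning).** *Let $N_q\le M$, and let $\mu_N$ be the empirical distribution of $N$ independent samples from $\mu$. Use splines with $O(N)$ knots, placed as above with $\pi_j=1/N$. Any generator within $\zeta$ of the minimum in (6) satisfies*

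$$
W_1(\operatorname{law}\hat y,\mu)\le W_1(\mu_N,\mu)+7e^{-cK\mathcal C/M}+\zeta.
$$

*Proof.* Theorem 3, applied to $\mu_N$, bounds the minimum in (6). The triangle inequality gives the claim. ∎

## 5 Discussion

In this section, we compare these results with existing generators and describe their limits.

First, a better analysis of the existing generators could not give the same accuracy. We show this with the known counting argument for histograms and symmetric subspaces [12].

**Proposition 1.** *Suppose that either*

- *(i) the output depends only on the counts in $\nu$ disjoint outcome bins, or*
- *(ii) all generated states are pure, each patch is measured $t$ times, and $\nu=Kd$.*

*Then the error is at least $e^{-1}\big(e(1+T/\nu)\big)^{-\nu/M}$.*

*Proof.* In case (i), there are at most $\binom{T+\nu}{\nu}$ count vectors. In case (ii), the copies lie in a product of symmetric subspaces of total dimension $\binom{t+d-1}{d-1}^K$, and Holevo's bound applies. Both numbers are at most $(e(1+T/\nu))^\nu$, so $I(\sigma;\hat y)\le\nu\ln(e(1+T/\nu))$. Apply Lemma 2, whose proof also holds within the class of pure-state generators. ∎

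GAVQKAN reads one bin per pixel, so $\nu=M$. Its worst-case error is thus at least $e^{-2}/(1+T/M)$, whatever its depth, splines or training. Case (ii) covers the generator of [5] and the pure-state samplers of [6] on $\log_2M+O(1)$ qubits.

Table 1 compares the costs. The MNIST setting of [3] has $K=4$ and $d=M=256$, which corresponds to the first and third rows.

**Table 1.** Shots per image for constant $K$ and small $\varepsilon$, within the range of Corollary 1.

| Generator | Measured qubits per patch | Shots |
|---|---|---|
| Histogram readout [3, 4] | $\log_2M+O(1)$ | $\Omega(M/\varepsilon)$ |
| Any pure-state generator | $\log_2M+O(1)$ | at least $M\varepsilon^{-\Omega(1)}$ |
| Coded GAVQKAN | $\log_2M+O(1)$ | $\Theta(M\ln^2(1/\varepsilon))$ |
| Coded GAVQKAN | $\frac12\log_2B+O(1)$ | $\Theta(B^{3/2})$ |
| Coded GAVQKAN | $\log_2B+O(1)$ | $\Theta(B)$ |
| Coded GAVQKAN | $2\log_2B+O(1)$ | $\Theta(B/\ln B)$ |

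Second, we consider learning from limited data. Suppose that the support of $\mu$ can be covered by $Ar^{-k}$ balls of radius $r$ for every $r\le1$, with $k>2$. Then $\mathbb E\,W_1(\mu_N,\mu)=O_{A,k}(N^{-1/k})$ [25], and no estimator improves this order over all distributions on a $k$-dimensional cube [26]. By Corollary 2, the Coded GAVQKAN retains this rate with $O(M\ln N)$ shots per image on $\log_2(M\ln N)+O(1)$ qubits, provided that this qubit count is at most $M$. A histogram readout needs $\Omega(MN^{1/k})$ shots to reach error $N^{-1/k}$, even for point masses. The statistical rate itself is classical, and our feasible point for (6) simply stores the training set. The gain is in the cost of producing samples.

Next, we determine the trade-off between qubits and measurements raised in [6], for readouts that only average. Let $K=1$ and $C_1N_q\le M\le c_1d^2$, with $C_1$ large and $c_1$ small. Suppose that a fixed measurement admits, for every image $y$, a state with $\mathbb Ew=y$ and $\mathbb E|w-y|^2\le MV$. The least possible variance is

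$$
V=\Theta\!\left(\frac{M}{\ln(1+d/M)}\right).
$$

For the lower bound, averaging $\lfloor100V\rfloor+1$ shots gives error at most $1/10$, so Corollary 1 applies. For the upper bound, use Encoder I with $s=\lfloor\log_2(d/M)\rfloor$ if $M<d/2$, and Encoder II otherwise. Choose the least $h$ or $R$, respectively, for which $m\ge M$, and pad with zeros.

Finally, the lower bound tolerates a partly trained readout. If training selects one of $2^b$ readouts, conditioning on that choice in Lemma 2 adds at most $b\ln2$ to $J$. Some such limit is needed, since an unrestricted classical decoder could generate the images by itself. Noise that acts independently and identically on each shot is also covered, because the states are arbitrary. The upper bound assumes ideal gates.

## 6 Concluding remarks

In this paper, we determined, up to constants in the exponent, the best worst-case error of a quantum generator that is read one shot at a time. A VQKAN generator attains it. On registers of the size used by GAVQKAN, the shot count falls from polynomial in $1/\varepsilon$ to quadratic in $\ln(1/\varepsilon)$, which is optimal.

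These are asymptotic guarantees with unoptimized constants, and they do not establish better scores on any benchmark. We have not shown that gradient descent solves (6), and we claim no advantage over classical generators. Our circuits use $O(M\ln(1/\varepsilon))$ gates, more than the shallow ansatz of [3], and we have not counted classical decoding time. Efficient training through the decoder and the corresponding trade-off for joint measurements of several copies remain to be studied.

## Data availability

No data were generated or analyzed.
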